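# Space-time analytic solutions of the anisotropic Navier–Stokes equations in the sharp range $1\le p<4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii and Li constructed global space-time analytic solutions of the Navier–Stokes equations without vertical viscosity in critical $L^p$ Besov spaces for $p<3$. They assumed an exponential smallness condition and proved uniqueness for $p\le2$. We prove existence and uniqueness for all $1\le p<4$, for a larger class of data and under a polynomial smallness condition. We also show, by norm inflation, that the result fails for every $p\ge4$, and that the low-frequency hypotheses cannot be dropped for any $p$.

## 1. Introduction

### 1.1 Notation

Consider, on $\mathbb R^3$,
$$\partial_tu-\Delta_hu+u\cdot\nabla u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0,$$
where $\Delta_h=\partial_1^2+\partial_2^2$. Write $u=(v,w)$ with $v=(u_1,u_2)$ and $w=u_3$. A *solution* is a divergence-free solution of
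$$u(t)=e^{t\Delta_h}u_0+\int_0^te^{(t-\tau)\Delta_h}Q(u,u)\,d\tau,\qquad Q(u,u')=-\tfrac12\mathbb P\operatorname{div}(u\otimes u'+u'\otimes u),$$
where $\mathbb P$ is the Leray projector.

Let $\Delta_{k,j}$ be the homogeneous Littlewood–Paley projection to $|\xi_h|\sim2^k$, $|\xi_3|\sim2^j$. All distributions are assumed to be the sum of their blocks. For fixed $p$ and $1\le q\le p$, the space $B^{s,\sigma,q}$ has norm
$$\|f\|_{s,\sigma,q}=\sum_{k,j\in\mathbb Z}2^{k(\frac2p+s)}2^{j(\frac1q-\sigma)}\|\Delta_{k,j}f\|_{L^q_{x_3}L^p_{x_h}}.$$
We omit $q$ when $q=p$. In the notation of [FL],
$$B^{s,\sigma}=\dot{\mathfrak B}_p^{\frac2p+s,\frac1p-\sigma}.$$
The scaling $f\mapsto\lambda f(\lambda\cdot)$, $\lambda\in2^{\mathbb Z}$, multiplies this norm by $\lambda^{1+s-\sigma}$, so $B^{-1,0}$ is critical. By Bernstein's inequality, $B^{s,\sigma}$ increases with $p$ and $B^{0,0}\subset L^\infty$. By Hölder's inequality, $\log\|f\|_{s,\sigma}$ is convex in $(s,\sigma)$; we call this interpolation.

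For a space $Z$, set
$$\|f\|_{A_\rho(Z)}=\sum_{n\ge0}\frac{\rho^n}{n!}\|\partial_3^nf\|_Z,\qquad \|f\|_{S_T(Z)}=\sup_{0\le t<T}\|f\|_Z+\int_0^T\|\nabla_h^2f\|_Z\,dt,$$
$$\|f\|_{G_T^{r,R,\rho}(Z)}=\sum_{\alpha\in\mathbb N_0,\ \beta\in\mathbb N_0^3}\frac{r^\alpha R^{|\beta_h|}\rho^{\beta_3}}{\alpha!\,\beta!}\big\|t^{\alpha+|\beta_h|/2}\partial_t^\alpha\partial_x^\beta f\big\|_{S_T(Z)}.$$
For $\rho=0$, only the terms with $\beta_3=0$ are kept.

### 1.2 Previous results

Without analyticity, critical well-posedness is due to Paicu [P]. Chemin–Zhang [CZ] and Zhang–Fang [ZF] allow horizontal $L^p$ norms but keep $L^2$ in $x_3$. Paicu–Zhang [PZ] allow large $w_0$ under an exponential condition. Recent work gives continuity of the flow in Paicu's space [BLZ], norm inflation in $H^s$ for $0<s\le\frac12$ [FWW], and Gevrey smoothing in a strip [LXZ].

Liu and Zhang [LZ] obtained spatially analytic global solutions for small data analytic in $x_3$, with $p=2$. To my knowledge, the best result on space-time analyticity, and the only one based on $L^p(\mathbb R^3)$, is the following. Put
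$$D^h=B^{-1,0}\cap B^{-1+\theta,\theta}\cap B^{-2+\theta,\theta},\qquad D^v=B^{-1,0}\cap B^{-2+\theta,\theta},$$
$$H=\|v_0\|_{A_{\rho_0}(D^h)},\qquad V=\|w_0\|_{D^v}.$$

**Theorem (Fujii–Li [FL]).** *Let $1\le p<3$ and $\max(0,2-\frac4p)<\theta<\min(1,\frac2p)$. There are $\eta,C,r>0$ such that, if $H\le\eta e^{-CV}$, there is a global solution with*
$$\|v\|_{G_\infty^{r,r,\rho_0/2}(D^h)}\le C\eta,\qquad\|w\|_{G_\infty^{r,r,0}(D^v)}\le C(V+\eta^2).$$
*It is unique if $p\le2$.*

In [FL] the constants are written as depending only on $(p,\theta)$. They must also depend on $\rho_0$ (see §6.3), so we read the theorem with $\rho_0$ fixed.

### 1.3 New results

Choose $\kappa,\gamma$ with
$$0\le\gamma\le\kappa<\tfrac1p,\qquad\tfrac32-\tfrac4p<\kappa+\gamma<\tfrac12,\qquad\gamma=0\ \text{ if }p\le2.\tag{1}$$
This is possible exactly when $p<4$. For $p<8/3$ one may take $\kappa=\gamma=0$. For $2<p<4$ one may take $\kappa=\gamma$ slightly below $\frac14$. Define spaces of pairs $(v,w)$ by
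$$X=\big(B^{-1,0}\cap B^{-\frac32+\kappa,\kappa}\big)\times\big(B^{-\frac32,0}\cap B^{-2,0}\cap B^{-2+\gamma,\gamma}\big),\qquad Y=B^{-1,0}\times\big(B^{-\frac32,0}\cap B^{-2,0}\big).$$
Let $\mathcal U_T$ be the class of divergence-free $u$ such that $\sum_n\frac{\rho^n}{n!}\|\partial_3^nu\|_{S_T(Y)}<\infty$ for some $\rho>0$.

**Theorem 1.** *Let $1\le p<4$ and assume (1). Fix any $0<\rho<\rho_0$, $0<r<1$ and $R>0$. There are $\eta,C>0$, depending only on these parameters, such that the following holds for every divergence-free $u_0$ with $D:=\|u_0\|_{A_{\rho_0}(X)}<\infty$.*

1. *For some $T>0$ there is a solution with $\|u\|_{G_T^{r,R,\rho}(Y)}\le CD$. It is real analytic on $(0,T)\times\mathbb R^3$.*
2. *If $D\le\eta$, one can take $T=\infty$, and $u$ is a convergent power series in $u_0$.*
3. *For every $T$ there is at most one solution in $\mathcal U_T$.*

In the setting of [FL] we obtain the following.

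**Theorem 2.** *Let $1\le p<4$ and $\max(0,\frac32-\frac4p)<\theta<\min(1,\frac2p)$. Fix $\rho_0,R>0$ and $0<r<1$. There are $\eta\in(0,1)$ and $C$ such that, if $\operatorname{div}u_0=0$ and*
$$E:=H^{\theta/2}(H+V)^{1-\theta/2}\le\eta,$$
*then there is a unique solution in $\mathcal U_\infty$, and*
$$\|v\|_{G_\infty^{r,R,\rho_0/2}(\tilde D^h)}\le CE,\qquad\|w\|_{G_\infty^{r,R,0}(D^v)}\le C(V+E^2).$$
*Here $\tilde D^h=D^h$ if $\theta>2-\frac4p$, and $\tilde D^h=B^{-1,0}\cap B^{-1+\theta,\theta}$ otherwise.*

The polynomial condition $H\le\eta^{2/\theta}(1+V)^{1-2/\theta}$ suffices, so Theorem 2 contains the Fujii–Li theorem.

Theorem 1 needs neither $v_0\in B^{-1+\theta,\theta}$ nor any critical norm of $w_0$. For example, if $\hat\phi,\hat g$ are nonzero, smooth and supported in annuli, it gives global solutions for small multiples of
$$\sum_{k\ge1}2^{k/4}(-\partial_3,0,\partial_1)\big[\phi(2^kx_h)g(x_3)\big].$$
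This field is not even in $\dot B^{-1}_{\infty,\infty}(\mathbb R^3)$.

**Theorem 3 (sharpness).** *There are real divergence-free Schwartz data $u_0^N$, with classical solutions $u^N$, as follows.*

*(a) The spectra of $u_0^N$ lie in a fixed compact subset of $\{\xi_h\ne0,\ \xi_3\ne0\}$, and $\|u_0^N\|_{L^4}\to0$. Nevertheless $\|v^N(1)\|_{B^{-1,0}}\to\infty$ for every $p\in[1,\infty]$.*

*(b) For each $1\le p<\infty$ there is another such sequence, with spectra in $\{|\xi|\le4\}$, such that $\|v_0^N\|_{B^{-1+\theta,\theta}}+\|w_0^N\|_{B^{-1,0}}\to0$ for all $\theta\in[0,1]$. Nevertheless $\|v^N(t_N)\|_{B^{-1,0}}\to\infty$ for some times $t_N$.*

The data in (a) tend to zero in $A_\rho(B^{s,\sigma})$ for all $p\ge4$ and all $s,\sigma,\rho$. Hence no choice of auxiliary spaces in this scale extends Theorems 1 and 2 to $p\ge4$. By (b), smallness of the critical analytic norms alone is never enough. I do not claim that the auxiliary indices or the power of $1+V$ are optimal.

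**Method.** We measure $w$ half a derivative below the critical level. The worst pressure term then needs only $w^2\in L^1_tB^{-1,0}$, which holds for $p<4$. For $p$ near $4$ we also use a gain of vertical integrability in $vw$.

The shrinking radius of analyticity is Chemin's device, used in [CGP, LZ, FL]. We prescribe it in advance, using Kato-type time weights and a frequency envelope in the sense of Tao. Analyticity in $(t,x_h)$ comes from the parameter trick of Masuda and Angenent [A]. Theorem 3 uses the second iterate as in [BP], with power-series control of the remainder as in [K].

## 2. Products and the nonlinearity

In §§2–5 we assume $p<4$. Put $\mu=\min(1,2/p)$, so that $2\mu>1$. Write the *horizontal* Bony decomposition as $fg=T_fg+T_gf+\mathcal R(f,g)$.

**Lemma 1.** *Let $\sigma_1,\sigma_2\ge0$, $\sigma=\sigma_1+\sigma_2$, and $q,q_1,q_2\in[1,p]$, with*
$$\sigma<\min\Big(1,\frac1{q_1}+\frac1{q_2}\Big),\qquad\frac1q\le\min\Big(\frac1{q_1}+\sigma_2,\ \frac1{q_2}+\sigma_1,\ \frac1{q_1}+\frac1{q_2}\Big).\tag{2}$$
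*The bound $\|\cdot\|_{s_1+s_2,\sigma,q}\lesssim\|f\|_{s_1,\sigma_1,q_1}\|g\|_{s_2,\sigma_2,q_2}$ holds for $T_fg$ if $s_1\le0$, for $T_gf$ if $s_2\le0$, and for $\mathcal R(f,g)$ if $s_1+s_2>-2\mu$.*

*Proof.* The norms are $\ell^1$ sums, so it suffices to treat single blocks $f_1,f_2$ at frequencies $(k_i,j_i)$. Put $M_i=2^{2k_i/p+j_i/q_i}\|f_i\|_{L^{q_i}L^p}$. Suppose that
$$0\le a_i\le\tfrac1p,\quad 0\le b_i\le\tfrac1{q_i},\quad \tfrac1p\le a_1+a_2\le1,\quad\tfrac1q\le b_1+b_2\le1.$$
Apply Bernstein's inequality to each factor, then Hölder's inequality, then Bernstein's inequality to the output. This gives
$$2^{2k/p+j/q}\|\Delta_{k,j}(f_1f_2)\|_{L^qL^p}\lesssim\prod_{i=1,2}2^{2a_i(k-k_i)+b_i(j-j_i)}M_i.$$

If $j_1\le j_2-3$, then $j=j_2+O(1)$. Take $b_1=(\frac1q-\frac1{q_2})_+\le\sigma_1$ and $b_2=\frac1q-b_1$. The case $j_2\le j_1-3$ is symmetric. If $|j_1-j_2|\le2$, then $j\le j_1+O(1)$, and we take $b_1+b_2=\min(1,\frac1{q_1}+\frac1{q_2})>\sigma$. In each case, summing over the possible $j$ gives
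$$\sum_j2^{-j\sigma+b_1(j-j_1)+b_2(j-j_2)}\lesssim2^{-j_1\sigma_1-j_2\sigma_2}.$$

If $k_1\le k_2-3$, then $k=k_2+O(1)$. Take $(a_1,a_2)=(0,\frac1p)$ and use $2^{k_2s_1}\le2^{k_1s_1}$. The opposite case is symmetric. If $|k_1-k_2|\le2$, take $a_1=a_2=\mu/2$. The sum over $k\le k_1+O(1)$ converges because $s_1+s_2+2\mu>0$. ∎

For a Fourier multiplier $m$, write $m\prec\varphi(K,J)$ if its kernel, localized to the block $(k,j)$, has $L^1$ norm $\lesssim\varphi(2^k,2^j)$. Thus $m\prec K^\nu J^\beta$ implies
$$\|mf\|_{s-\nu,\sigma+\beta,q}\lesssim\|f\|_{s,\sigma,q}.$$
Rescaling $\xi_h$ and $\xi_3$ separately shows that $\xi_h^\alpha\xi_3^l|\xi|^{-2}\prec K^{|\alpha|}J^l/(K^2+J^2)$.

The pressure is
$$P=(-\Delta)^{-1}\big[\nabla_h^2:(v\otimes v)+2\partial_3\operatorname{div}_h(vw)+\partial_3^2(w^2)\big].$$
Also, $\partial_3+\partial_3^3(-\Delta)^{-1}=\partial_3\Delta_h\Delta^{-1}$. Hence, suppressing tensor indices,
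$$\begin{aligned}Q_h(u,u')&=m_1(vv')+\partial_3m_2(vw'+v'w)+m_3(ww'),\\ Q_3(u,u')&=m_4(vv')+m_5(vw'+v'w)+m_6(ww'),\end{aligned}$$
where
$$m_1,m_5\prec K,\qquad m_2\prec1,\qquad m_3\prec\frac{KJ^2}{K^2+J^2},\qquad m_4,m_6\prec\frac{K^2J}{K^2+J^2}.\tag{3}$$
In particular, $m_3\prec K^{1-\beta}J^\beta$ for $0\le\beta\le2$, and $m_4,m_6\prec K^{1-\beta}J^\beta$ for $|\beta|\le1$.

## 3. Existence and analyticity

### 3.1 Complex parameters

Fix $r<r'<1$ and $R'>R$. Let
$$\Omega=\{(\zeta,y)\in\mathbb C\times\mathbb C^2:|\zeta-1|<r',\ |y_1|,|y_2|<R'\}.$$
For $(\zeta,y)\in\Omega$, define
$$\mathcal E(t,\tau)=e^{\zeta(t-\tau)\Delta_h+(\sqrt t-\sqrt\tau)y\cdot\nabla_h},\qquad\mathcal DF(t)=\zeta\int_0^t\mathcal E(t,\tau)F(\tau)\,d\tau.$$
All estimates below are uniform on $\Omega$.

Put $h=4^k(t-\tau)$ and note that $\sqrt t-\sqrt\tau\le\sqrt{t-\tau}$. Rescale $\xi_h$ by $2^k$. On a fixed annulus, the symbol of $\mathcal E$ and its derivatives up to order four are $O\big((1+h)^4e^{-2c_0h+C\sqrt h}\big)$ for some $c_0>0$. Hence $\mathcal E(t,\tau)\prec e^{-c_0K^2(t-\tau)}$. Summing over blocks gives
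$$\|\mathcal E(t,\tau)f\|_{s+l,\sigma,q}\lesssim(t-\tau)^{-l/2}\|f\|_{s,\sigma,q}\qquad(0\le l\le4),\tag{4}$$
$$\|\mathcal E(\cdot,0)f+\mathcal DF\|_{S_T(B^{s,\sigma,q})}\lesssim\|f\|_{s,\sigma,q}+\|F\|_{L^1(0,T;B^{s,\sigma,q})}.\tag{5}$$

### 3.2 Weighted spaces

Assume $D>0$. Let $d_k$ be the contribution of the horizontal index $k$ to $\|u_0\|_{A_{\rho_0}(X)}$, so that $D=\sum_kd_k$. For a small $\delta\in(0,\frac12)$, set
$$c(t)=\sum_kd_k\min\big(4^kt,(4^kt)^{-1}\big)^{\delta/2},\qquad b(t)=\frac{c(t)}t,\qquad\varepsilon=\int_0^Tb\,dt\le\frac{4D}\delta.$$
Then $\varepsilon\to0$ as $T\to0$. For $0<\tau<t<T$,
$$(\tau/t)^{\delta/2}\le\frac{c(\tau)}{c(t)}\le(t/\tau)^{\delta/2},\qquad c(t)\lesssim\int_{t/2}^tb\le\varepsilon.\tag{6}$$
Fix $\rho<\rho_2<\rho_1<\rho_0$ and put
$$\lambda=\varepsilon^{-1}\log(\rho_1/\rho_2),\qquad\varrho(t)=\rho_1e^{-\lambda\int_0^tb}\in[\rho_2,\rho_1].$$
Define Banach spaces of measurable functions on $(0,T)$ by
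$$\|f\|_{\mathcal K(a,\sigma,q)}=\sum_n\sup_{\substack{0<t<T\\a+\delta\le s\le1}}\frac{\varrho(t)^n}{n!}\frac{t^{\frac{s-a}2}\|\partial_3^nf(t)\|_{s,\sigma,q}}{c(t)}+\frac1D\sum_n\frac{\rho^n}{n!}\|\partial_3^nf\|_{S_T(B^{a,\sigma,q})},$$
$$\|F\|_{\mathcal N(a,\sigma,q)}=\sum_n\sup_{\substack{0<t<T\\a-\delta\le s\le1}}\frac{\varrho(t)^n}{n!}\frac{t^{\frac{s-a}2}\|\partial_3^nF(t)\|_{s,\sigma,q}}{b(t)c(t)}.$$

We use finitely many spaces $\mathcal K$, all with $-2\le a<0$, and finitely many spaces $\mathcal N$, all with $-2\mu<a<1$. Choose $\delta$ so that $a+\delta\le0$ for the former and $a-\delta>-2\mu$ for the latter. The constants below do not depend on $T$ or $(d_k)$.

**Lemma 2.**

*(i) If the contribution of each $k$ to $\|f\|_{A_{\rho_0}(B^{a,\sigma})}$ is at most $d_k$, then $\|\mathcal E(\cdot,0)f\|_{\mathcal K(a,\sigma)}\lesssim1$.*

*(ii) $\mathcal K(a,\sigma)\cap\mathcal K(a',\sigma)\hookrightarrow\mathcal K(\frac{a+a'}2,\sigma)$.*

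*(iii) If (2) holds and $a=a_1+a_2+2>-2\mu$, then multiplication is bounded from $\mathcal K(a_1,\sigma_1,q_1)\times\mathcal K(a_2,\sigma_2,q_2)$ to $\mathcal N(a,\sigma,q)$.*

*Proof.* (i) For $\delta\le s-a\le3$,
$$\frac{\rho_0^n}{n!}t^{\frac{s-a}2}\|\mathcal E(t,0)\partial_3^nf\|_{s,\sigma}\lesssim\sum_kd_k(4^kt)^{\frac{s-a}2}e^{-c_04^kt}\lesssim c(t).$$
Multiply by $(\rho_1/\rho_0)^n$ and sum over $n$. The $S_T$ part follows from (5).

(ii) This follows from interpolation and the Cauchy–Schwarz inequality.

(iii) If $a-\delta\le s\le0$, write $s=s_1+s_2$ with $a_i+\delta\le s_i\le0$ and apply Lemma 1. If $0<s\le1$, use $(s_1,s_2)=(0,s)$ for $T_fg+\mathcal R(f,g)$ and $(s,0)$ for $T_gf$. In both cases the time factor is
$$c(t)^2t^{-(s-a_1-a_2)/2}=b(t)c(t)t^{-(s-a)/2}.$$
Leibniz's rule turns the sum over $n$ into a Cauchy product. ∎

**Lemma 3.** *Let $m\prec K^\nu J^\beta$. The following operators map $\mathcal N(a,\sigma,q)$ to $\mathcal K(a-\nu,\sigma+\beta,q)$ with norm $O(\varepsilon)$:*

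*(i) $\mathcal Dm$, if $\nu<2$;*

*(ii) $\mathcal D\partial_3m$, if $\nu\le0$.*

*Proof.* Let $F_n$ be the $n$-th summand of $\|F\|_{\mathcal N}$, and let $a-\nu+\delta\le s\le1$. For $\tau<t/2$, use the bound for $F(\tau)$ at regularity $a-\delta$. For $\tau\ge t/2$, use it at regularity $\min(s+\nu,1)$. By (4) and (6),
$$\frac{t^{\frac{s-a+\nu}2}}{c(t)}\|\mathcal E(t,\tau)m\partial_3^nF(\tau)\|_{s,\sigma+\beta,q}\lesssim\Big(\frac t{t-\tau}\Big)^{\nu_+/2}b(\tau)\frac{n!}{\varrho(\tau)^n}F_n.$$

For (i), use $\varrho(t)\le\varrho(\tau)$ and
$$\int_0^t\Big(\frac t{t-\tau}\Big)^{\nu_+/2}b(\tau)\,d\tau\lesssim\varepsilon+c(t)\lesssim\varepsilon.$$

For (ii), $\nu_+=0$. Apply the bound with $n+1$ in place of $n$, and use
$$\frac{\varrho(t)^n}{n!}\int_0^t\frac{(n+1)!\,b(\tau)}{\varrho(\tau)^{n+1}}\,d\tau=\frac1{\varrho(t)}\int_0^t(n+1)b(\tau)e^{-(n+1)\lambda\int_\tau^tb}\,d\tau\le\frac1{\lambda\rho_2}\lesssim\varepsilon.$$

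For the $S_T$ part,
$$\frac{\rho_2^n}{n!}\|\partial_3^nF\|_{L^1B^{a,\sigma,q}}\le F_n\int_0^Tbc\,dt\lesssim\varepsilon DF_n.$$
Now apply (5). The extra derivative in (ii) is harmless because $(n+1)(\rho/\rho_2)^n$ is bounded. ∎

### 3.3 The bilinear estimate

Put $\frac1{q_*}=\frac1p+\gamma$. By (1), $q_*\in[1,p]$. Set
$$\mathcal K_1=\mathcal K(-\tfrac32+\kappa,\kappa),\qquad\mathcal K_2=\mathcal K(-\tfrac32+\kappa+\gamma,\kappa+\gamma,q_*).$$
Let $\mathcal X$ be the space of $(v,w)$ with
$$v\in\mathcal K(-1,0)\cap(\mathcal K_1+\mathcal K_2),\qquad w\in\mathcal K(-\tfrac32,0)\cap\mathcal K(-2,0)\cap\mathcal K(-2+\gamma,\gamma),$$
with the usual norms on sums and intersections.

**Proposition 4.** $\|\mathcal DQ(u,u')\|_{\mathcal X}\lesssim\varepsilon\|u\|_{\mathcal X}\|u'\|_{\mathcal X}$.

*Proof.* Every product inclusion below is an instance of Lemma 2(iii). The factor $\varepsilon$ comes from Lemma 3.

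**(A) The terms $m_1,m_5$.** Let $\mathcal K(a,\sigma,q)$ be any of the six spaces defining $\mathcal X$. It satisfies $\sigma<\mu$, $\frac1q\le\frac1p+\sigma$, and $a+1\ge-1>-2\mu$. Hence
$$\mathcal K(-1,0)\cdot\mathcal K(a,\sigma,q)\subset\mathcal N(a+1,\sigma,q).$$
Lemma 3(i) with $\nu=1$ returns the term to $\mathcal K(a,\sigma,q)$.

**(B) The term $\partial_3m_2$.** If in addition $a>-2\mu$, then
$$\mathcal K(-2,0)\cdot\mathcal K(a,\sigma,q)\subset\mathcal N(a,\sigma,q).$$
By (1), this covers $\mathcal K(-1,0)$ and $\mathcal K_2$. For the $\mathcal K_1$ part of $v$ we use instead
$$\mathcal K(-2+\gamma,\gamma)\cdot\mathcal K_1\subset\mathcal N(-\tfrac32+\kappa+\gamma,\kappa+\gamma,q_*).$$
Here (2) holds because $\gamma\le\kappa<\frac1p$ and $\kappa+\gamma<\frac12$. Lemma 3(ii) places the term in $\mathcal K(-1,0)\cap\mathcal K_2$.

**(C) The terms $m_3,m_6$.** Since $w,w'\in\mathcal K(-\frac32,0)$, we have $ww'\in\mathcal N(-1,0)$. Fix $\beta\in[0,1)$. Apply Lemma 3(i) with $m_3,m_6\prec K^{1-\beta}J^\beta$. Apply Lemma 3(ii) with $m_3/\xi_3\prec K^{-\beta}J^\beta$ and $m_6/\xi_3\prec1$. This gives
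$$\begin{aligned}\mathcal Dm_3(ww')&\in\mathcal K(-2+\beta,\beta)\cap\mathcal K(-1+\beta,\beta),\\ \mathcal Dm_6(ww')&\in\mathcal K(-2+\beta,\beta)\cap\mathcal K(-1,0).\end{aligned}\tag{7}$$
Take $\beta=0,\kappa$ in the first line and $\beta=0,\gamma$ in the second. Lemma 2(ii) supplies the remaining spaces, $\mathcal K_1$ and $\mathcal K(-\frac32,0)$.

**(D) The term $m_4$.** The vertical indices $(\sigma_i,q_i)$ of $\mathcal K_i$ satisfy $\sigma_i<\min(\frac12,\frac1{q_i})$. Therefore
$$\mathcal K_i\cdot\mathcal K_l\subset\mathcal N(-1+\sigma,\sigma),\qquad\sigma=\sigma_i+\sigma_l<1.$$
For $\beta\in[0,1)$ we have $m_4\prec K^{1+\sigma-\beta}J^{\beta-\sigma}$, and $1+\sigma-\beta<2$. Also $m_4\prec K$, so (A) applies to it. Thus
$$\mathcal Dm_4(vv')\in\mathcal K(-2+\beta,\beta)\cap\mathcal K(-1,0).\tag{8}$$
Conclude as for $m_6$. ∎

### 3.4 Proof of Theorem 1, parts 1 and 2

Define
$$u^{(1)}=\mathcal E(\cdot,0)u_0,\qquad u^{(n)}=\sum_{i=1}^{n-1}\mathcal DQ(u^{(i)},u^{(n-i)}).\tag{9}$$
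The Catalan numbers satisfy $\mathrm{Cat}_{n-1}\le4^{n-1}$. Lemma 2(i) and Proposition 4 therefore give $\|u^{(n)}\|_{\mathcal X}\le C(C\varepsilon)^{n-1}$.

We have $C\varepsilon\le\frac12$ if $T$ is small, and also for $T=\infty$ if $D$ is small. Then $u^{\zeta,y}=\sum_nu^{(n)}$ converges in $\mathcal X$, uniformly on $\Omega$, and
$$\|u^{\zeta,y}\|_{\mathcal X}\lesssim1,\qquad\|u^{\zeta,y}-u^{(1)}\|_{\mathcal X}\lesssim\varepsilon.\tag{10}$$
The divergence-free field $u=u^{1,0}$ is a solution.

On each block, $\mathcal E(t,\tau)$ is holomorphic in $(\zeta,y)$. By Cauchy's formula and the uniform bounds, $u^{(1)}$ is holomorphic with values in $\mathcal X$, and $\mathcal DQ$ is holomorphic with values in the bounded bilinear maps on $\mathcal X$. Hence $u^{\zeta,y}$ is holomorphic with values in $\mathcal X$.

For real $(\zeta,y)$ and $t,\zeta t<T$, induction in (9) with the substitution $\tau\mapsto\zeta\tau$ gives
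$$u^{\zeta,y}(t,x)=u(\zeta t,x_h+\sqrt t\,y,x_3).$$
Consequently
$$\partial_\zeta^\alpha\partial_y^{\beta_h}u^{\zeta,y}\big|_{(1,0)}=t^{\alpha+|\beta_h|/2}\partial_t^\alpha\partial_h^{\beta_h}u.$$
Cauchy's inequalities and the $S_T$ part of (10) yield
$$\sum_{\beta_3}\frac{\rho^{\beta_3}}{\alpha!\,\beta!}\big\|t^{\alpha+|\beta_h|/2}\partial_t^\alpha\partial_x^\beta u\big\|_{S_T(Y)}\lesssim D\,(r')^{-\alpha}(R')^{-|\beta_h|}.$$
Summing gives the $G_T^{r,R,\rho}(Y)$ bound. Pointwise analyticity follows in the same way from the first part of the $\mathcal K$ norms with $s=0$, since $B^{0,0}\subset L^\infty$.

Finally, $u^{(n)}$ is a homogeneous polynomial of degree $n$ in $u_0$, and the same argument bounds its $G$ norm by $(CD)^n$. ∎

## 4. Uniqueness

In this section write $\|\cdot\|_s=\|\cdot\|_{s,0}$. For $m=0,1,2$, put
$$|u|_m=\|v\|_{m-1}+\|w\|_{m-\frac32}+\|w\|_{m-2},\qquad[u]_m=\sum_{i=0}^2|\partial_3^iu|_m.$$
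Then $|u|_1^2\le|u|_0|u|_2$. We claim that, for divergence-free $\bar u=(\bar v,\bar w)$ and $z=(v,w)$,
$$|Q(\bar u,z)|_0\lesssim[\bar u]_1|z|_1+([\bar u]_1+[\bar u]_2)(|z|_0+|\partial_3z|_0).\tag{11}$$

We use Lemma 1, (3), and $\|\partial_3w\|_s\lesssim\|v\|_{s+1}$. Let $a\in\{-2,-\frac32\}$. The terms $m_1,m_4,m_5,\partial_3m_2$ are controlled, respectively, by
$$\|\bar vv\|_0\lesssim\|\bar v\|_0\|v\|_0,\qquad\|\bar vv\|_{a+1}\lesssim\|\bar v\|_0(\|v\|_{-1}+\|v\|_0),$$
$$\|\bar vw+\bar wv\|_{a+1}\lesssim\|\bar v\|_0\|w\|_{a+1}+\|\bar w\|_{a+1}\|v\|_0,$$
$$\|\partial_3(\bar vw+\bar wv)\|_{-1}\lesssim\|\partial_3\bar v\|_0\|w\|_{-1}+\|\bar v\|_0\|v\|_0+\|\partial_3\bar w\|_0\|v\|_{-1}+\|\bar w\|_0\|\partial_3v\|_{-1}.$$

Next write $\bar ww=\Pi+\mathcal R$, where $\Pi$ is the sum of the two paraproducts. Use the exponents $(\frac12,-\frac32)$ for $\mathcal R$ and $(0,a)$ for $\Pi$. Since $\|\partial_3^2w\|_{-2}\lesssim\|\partial_3v\|_{-1}$, we get
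$$\|\mathcal R\|_{-1}+\|\partial_3\mathcal R\|_{-1}+\|\partial_3\Pi\|_a+\|\partial_3^2\Pi\|_{-2}\lesssim[\bar u]_2(|z|_0+|\partial_3z|_0).$$
On $\mathcal R$, use $m_3\prec J$, $m_6\prec K$ and $m_6\prec K^{1/2}(1+J)$. On $\Pi$, use $m_3\prec J^2/K$ and $m_6\prec J$. This proves (11).

Let $u,u'\in\mathcal U_T$ be solutions with the same data. We may assume $T<\infty$. Put $z=u-u'$ and $\bar u=u+u'$, so that
$$z(t)=\int_0^te^{(t-\tau)\Delta_h}Q(\bar u,z)\,d\tau.$$
Choose $\rho_*$ smaller than both radii, and set $W_m=\sum_n\frac{\rho_*^n}{n!}[\partial_3^n\bar u]_m$. Then $W:=1+W_1^2+W_2\in L^1(0,T)$. For $\lambda>0$, define
$$\varrho(t)=\rho_*e^{-\lambda\int_0^tW},\qquad\pi_n=\frac{\varrho^{n+1}}{n!},\qquad Z_m=\sum_n\pi_n|\partial_3^nz|_m,\qquad Z'=\sum_n(n+1)\pi_n|\partial_3^nz|_0.$$

Work on an interval $(0,T_1)$ on which $\varrho\ge\rho_*/2$. Uniformly in $k$, $n$, $\lambda$ and $\tau$,
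$$\int_\tau^{T_1}\big(4^k+(n+1)\lambda W(t)\big)e^{-c_04^k(t-\tau)-(n+1)\lambda\int_\tau^tW}\,dt\lesssim1.$$
Duhamel's formula on each block, Leibniz's rule and (11) therefore give
$$\begin{aligned}\int_0^{T_1}(Z_2+\lambda WZ')\,dt&\le C\int_0^{T_1}\big(W_1Z_1+(W_1+W_2)Z'\big)\,dt\\&\le\frac12\int_0^{T_1}Z_2\,dt+C'\int_0^{T_1}WZ'\,dt.\end{aligned}$$
In the last step we used $Z_1^2\le Z'Z_2$. All integrals are finite, and $C'$ depends only on $p$ and $\rho_*$.

Taking $\lambda=2C'$ gives $z=0$ on $[0,T_1]$. Finitely many intervals with $\lambda\int W\le\log2$ cover $(0,T)$, so $z=0$ throughout. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Take $\kappa=\theta/2$. The hypothesis on $\theta$ allows us to choose $\gamma\in[0,\theta/2]$ satisfying (1). The next lemma develops an interpolation used in [FL].

**Lemma 5.** *Let $\omega=\min(1,\frac1{2-2\theta})>\frac12$ and $\rho'<\omega\rho_0$. If $\operatorname{div}u_0=0$, then $\|u_0\|_{A_{\rho'}(X)}\lesssim E$.*

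*Proof.* The index $(-\frac32+\kappa,\kappa)$ is the midpoint of $(-1,0)$ and $(-2+\theta,\theta)$. So $v_0$ contributes $O(H)$, and $H\le E$.

Put $M=H+V$ and $f_n=\rho_0^n\partial_3^nw_0/n!$. Since $\partial_3w_0=-\operatorname{div}_hv_0$, we have, uniformly in $n\ge0$,
$$\|f_n\|_{-3+\theta,\theta-1}+\|f_n\|_{-2+\theta,\theta-1}\lesssim H,\qquad\|f_n\|_{-2+\theta,\theta}\lesssim M.$$
The last bound uses $V$ when $n=0$, and $\partial_3^{n-1}v_0\in B^{-1+\theta,\theta}$ when $n\ge1$. Interpolation gives
$$\|f_n\|_{-2+\beta,\beta}\lesssim M(H/M)^{\theta-\beta}\le E\qquad(0\le\beta\le\tfrac\theta2),$$
$$\|f_n\|_{s,0}\lesssim M(H/M)^\theta\qquad(-2\le s\le-2+\theta).$$

It remains to treat $B^{-3/2,0}$. Let $s_0=\min(-2+\theta,-\frac32)$, so that $\omega s_0-(1-\omega)=-\frac32$. Let $\tau_z$ denote translation in $x_3$ by $z\in\mathbb C$, defined block by block. Taylor's formula gives, for real $y$ with $|y|<\rho_0$,
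$$\|\tau_{iy}w_0\|_{s_0,0}\lesssim(1-|y|/\rho_0)^{-1}M(H/M)^\theta.$$
Each map $z\mapsto\tau_z\Delta_{k,j}w_0\in L^p$ is entire, with norm depending only on $\operatorname{Im}z$. The three-lines theorem and Hölder's inequality give
$$\|\tau_{i\omega y}w_0\|_{-\frac32,0}\le\|\tau_{iy}w_0\|_{s_0,0}^\omega\|w_0\|_{-1,0}^{1-\omega}\lesssim M(H/M)^{\omega\theta}\le E,$$
locally uniformly in $|y|<\rho_0$. Cauchy's formula on a circle of radius between $\rho'$ and $\omega\rho_0$ finishes the proof. ∎

We may assume $E>0$. Run §3 with $T=\infty$, initial radius $\rho'\in(\rho_0/2,\omega\rho_0)$ and final radius $\rho=\rho_0/2$. Add to the norm of $\mathcal X$ the quantity
$$\|v\|_{\mathcal K(-1+\theta,\theta)}+\|v\|_{\mathcal K(-2+\theta,\theta)}+\frac E{E+V}\Big(\|w\|_{\mathcal K^0(-1,0)}+\|w\|_{\mathcal K^0(-2+\theta,\theta)}\Big).$$
Here $\mathcal K^0$ keeps only the terms with $n=0$, and the second summand is omitted if $\theta\le2-\frac4p$. Add the corresponding block norms of the data to $d_k$, with the same factor $E/(E+V)$ for $w_0$. By Lemma 5, the new sum $D=\sum_kd_k$ is $O(E)$.

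Proposition 4 holds for the enlarged norm:

- Step (A) applies to every added space because $\theta<\mu$. It is linear in the added norm, and its $n=0$ term involves only $n=0$ terms.
- Step (B) applies to the added spaces for $v$, since they have $a>-2\mu$.
- The remaining terms are bounded by the original norms, using (7) and (8) with $\beta=\theta$.

So (10) holds for the enlarged norm when $E$ is small, with $\varepsilon\lesssim E$. Uniformly on $\Omega$, it gives
$$\sum_n\frac{(\rho_0/2)^n}{n!}\|\partial_3^nv^{\zeta,y}\|_{S_\infty(\tilde D^h)}\lesssim E,\qquad\|w^{\zeta,y}-w^{(1)}\|_{S_\infty(D^v)}\lesssim E(E+V).$$
By (5), $\|w^{(1)}\|_{S_\infty(D^v)}\lesssim V$. Cauchy's inequalities, as in §3.4, give the stated bounds. Uniqueness was proved in §4. ∎

## 6. Proof of Theorem 3

Normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$.

Let $\Lambda\ge1$. Let $\mathsf a,\mathsf b\in C_c^\infty$ be even, nonnegative, and supported in $\{|\xi_h|\le2,\ |\xi|\le4\Lambda,\ \xi_1\xi_3\ne0\}$. Assume that $|\xi_3|\le3|\xi_1|$ on $\operatorname{supp}\mathsf a$, and $|\xi_2|\le|\xi_1|$ on $\operatorname{supp}\mathsf b$. Put
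$$\hat u_0=\Big(-\frac{\xi_2\mathsf b+\xi_3\mathsf a}{\xi_1},\ \mathsf b,\ \mathsf a\Big),\qquad\mathsf e=\mathsf a+\mathsf b.$$
Then $u_0$ is real, Schwartz and divergence-free, and $|\hat u_0|\le5\mathsf e$.

**Lemma 6.** *There are absolute constants $c_1,C_0>0$ with the following property. If $C_0\Lambda\|\mathsf e\|_{L^1}\le\frac12$, the classical solution exists on $[0,1]$ and belongs to $\mathcal U_1$ with $p=2$. For $\xi_3>0$, its second component satisfies*
$$\operatorname{Re}\big(i\hat u_2(1,\xi)\big)\ge c_1\xi_3\,\mathsf a*\mathsf b-C_0|\xi_h|\,\mathsf e^{*2}-\sum_{n\ge3}(C_0\Lambda)^{n-1}\mathsf e^{*n}.\tag{12}$$

*Proof.* Use (9) with $(\zeta,y)=(1,0)$. The spectrum of $u^{(n)}$ lies in $\{|\xi|\le4n\Lambda\}$, and $|\widehat{Q(u,u')}|\le|\xi|\,(|\hat u|*|\hat u'|)$. For $n\ge2$,
$$4n\Lambda\int_0^t(8\Lambda\tau)^{n-2}\,d\tau\le(8\Lambda t)^{n-1}.$$
Induction therefore gives
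$$|\hat u^{(n)}(t)|\le\mathrm{Cat}_{n-1}(8\Lambda t)^{n-1}|\hat u_0|^{*n}.$$
For $n\ge2$ and $t\le1$ this is at most $(C_0\Lambda)^{n-1}\mathsf e^{*n}$. So the series converges in $C([0,1];H^m)$ for every $m$.

With constants depending on the data, $|\hat u^{(n)}|\lesssim2^{-n}$. Also $|\hat w^{(n)}|\lesssim n2^{-n}|\xi_h|$, because the symbols $m_4,m_5,m_6$ are $O(|\xi_h|)$. These bounds, the support condition and Plancherel's theorem give $u\in\mathcal U_1$ for $p=2$.

Finally, $\hat u^{(1)}$ is real, so it does not contribute to (12). Moreover
$$\widehat{Q_2(u,u)}=-i\xi_3\,\hat u_3*\hat u_2+O(|\xi_h|)\,|\hat u|*|\hat u|.$$
In $u^{(2)}$, all heat factors lie between an absolute positive constant and $1$, since all horizontal frequencies are at most $4$. This proves (12). ∎

Fix $\phi$ on $\mathbb R^2$ and $g$ on $\mathbb R$ whose Fourier transforms are smooth, even, nonnegative and of integral one. Assume that these are supported in $\{1<|\xi_h|<2,\ |\xi_2|<|\xi_1|\}$ and $\{1<|\xi_3|<2\}$, respectively. Write $\phi_L=\phi(\cdot/L)$ and $g_\ell=g(\cdot/\ell)$.

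### 6.1 Part (a)

Take $\Lambda=1$ and
$$u_{0,2}=u_{0,3}=\cos(x_1)\Phi(x_h)g(x_3),\qquad\Phi=N^{-1/3}\sum_{n=4}^N2^{-n/2}\phi_{2^n}.$$
The spectrum lies in $\{\frac78\le|\xi_h|\le\frac98,\ 1\le|\xi_3|\le2\}$. Since $|\Phi|\lesssim N^{-1/3}\langle x_h\rangle^{-1/2}\langle2^{-N}x_h\rangle^{-1}$, we have $\|u_0\|_{L^4}\lesssim N^{-1/12}$. Since $\|\hat\phi_{2^n}\|_{L^{9/7}}\approx2^{4n/9}$, we also have
$$\|\mathsf e\|_{L^1}+\|\mathsf e\|_{L^{9/7}}\lesssim N^{-1/3}.$$
So Lemma 6 applies for large $N$.

Choose $0\le\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $\int\psi\,(\hat\phi*\hat\phi)>0$. Choose $0\le\chi\in C_c^\infty((1,5))$ equal to one on $[2,4]$. Put
$$\Theta(\xi)=\chi(\xi_3)\sum_{n=4}^N2^n\psi(2^n\xi_h).$$
Then $|\xi_h|\Theta\lesssim1$ and $\|\Theta\|_{L^{3/2}}\lesssim1$. For every $p$,
$$\Big|\int\Theta\hat f\,d\xi\Big|\lesssim\sum_{k,j}2^{-k}\|\Delta_{k,j}f\|_{L^\infty}\lesssim\|f\|_{B^{-1,0}}.$$

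Integrate (12) against $\Theta$. We have $\mathsf a*\mathsf b\ge\frac12(\hat\Phi*\hat\Phi)(\hat g*\hat g)$. Keeping only terms with equal scales gives
$$\int\Theta\,\xi_3\,(\mathsf a*\mathsf b)\,d\xi\gtrsim N^{-2/3}\sum_{n=4}^N1\gtrsim N^{1/3}.$$
The second term of (12) contributes $O(\|\mathsf e\|_{L^1}^2)$. For $n\ge3$, Young's inequality gives
$$\|\mathsf e^{*n}\|_{L^3}\le\|\mathsf e\|_{L^{9/7}}^3\|\mathsf e\|_{L^1}^{n-3},$$
so the series contributes $O(1)$. Hence $\|u_2(1)\|_{B^{-1,0}}\gtrsim N^{1/3}$. ∎

### 6.2 Part (b)

**Horizontal profiles.** Put $s=\frac2p-1$. Let $\Phi=\phi_{2^N}$ if $p\ne2$, and $\Phi=\sum_{n=4}^N2^{-n}\phi_{2^n}$ if $p=2$. Set
$$(F,\Psi)=(\Phi,\ \cos(x_1)\Phi)\ \text{ if }p<2,\qquad(F,\Psi)=(\cos(x_1)\Phi,\ \Phi)\ \text{ if }p\ge2.$$
Define
$$I=\|\hat\Phi\|_{L^2}^2,\qquad\Gamma=\frac I{\|F\|_{\dot B^s_{p,1}(\mathbb R^2)}\|\Psi\|_{\dot B^{-s}_{p',\infty}(\mathbb R^2)}}.$$
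For $p\ne2$, scaling gives $\Gamma\gtrsim2^{N|s|}$. For $p=2$, we have $I\approx N$, and the two norms are $O(\sqrt N)$ and $O(1)$. So $\Gamma\to\infty$ in all cases.

As $L\to\infty$, $\int\hat\Psi\,\mathcal F(\cos(x_1)\phi_LF)\,d\xi_h\to I/2$. Fix $L\ge16$ for which this integral is at least $I/4$.

**The data.** Let $\delta$ be a small absolute constant, and choose a power of two $\Lambda\ge NL^{2/p}$. For large $\ell$, define $\epsilon$ by
$$\frac\epsilon\Lambda(\Lambda\ell)^{1/p}\|F\|_{\dot B^s_{p,1}}=\Gamma^{-1/2}.$$
For fixed $N$, $\epsilon$ is a constant multiple of $\ell^{-1/p}$, so $\epsilon\le\delta$ for large $\ell$. Take
$$u_{0,3}=\frac\delta\Lambda\cos(x_1)\phi_L(x_h)g_\ell(x_3),\qquad u_{0,2}=\frac\epsilon\Lambda F(x_h)\cos(\Lambda x_3)g_\ell(x_3).$$
Then $\|\mathsf e\|_{L^1}\le2\delta/\Lambda$, so Lemma 6 applies. For $0\le\theta\le1$,
$$\|v_0\|_{B^{-1+\theta,\theta}}+\|w_0\|_{B^{-1,0}}\lesssim\Gamma^{-1/2}+(1+\ell^{\theta-1})\frac{L^{2/p}}\Lambda\longrightarrow0.$$

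**The lower bound.** Let $\Theta=\hat\Psi(\xi_h)\chi(\ell(\xi_3-\Lambda))$, where now $\chi\in C_c^\infty((-5,5))$, $0\le\chi\le1$, and $\chi=1$ on $[-4,4]$. By duality,
$$\Big|\int\Theta\hat f\,d\xi\Big|\lesssim(\Lambda\ell)^{-1/p}\|\Psi\|_{\dot B^{-s}_{p',\infty}}\|f\|_{B^{-1,0}}.\tag{13}$$
By the choice of $L$,
$$\int\Theta\,\xi_3\,(\mathsf a*\mathsf b)\,d\xi\gtrsim\delta\epsilon I/\Lambda.$$

For the errors, use $\mathsf e^{*n}\le\mathsf a^{*n}+n\,\mathsf b*\mathsf e^{*(n-1)}$. Integrating in $\xi_3$ and applying Cauchy–Schwarz in $\xi_h$ gives
$$\int\Theta\,\big(\mathsf b*\mathsf e^{*(n-1)}\big)\,d\xi\le\frac{\epsilon I}\Lambda\Big(\frac{2\delta}\Lambda\Big)^{n-1}.$$
The function $\mathsf a^{*n}$ is supported in $\{|\xi_3|\le2n/\ell\}$, so it vanishes on $\operatorname{supp}\Theta$ for $n<\ell$. Therefore (12) gives
$$\Big|\int\Theta\,\hat u_2(1)\,d\xi\Big|\ge\frac{\delta\epsilon I}\Lambda\Big(c_2-\frac C\Lambda-C\delta\Big)-C\|\hat\Psi\|_{L^\infty}2^{-\ell},$$
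with absolute constants $c_2,C>0$.

Take $\delta$ small, then $N$ large, then $\ell$ large depending on $N$. The right-hand side is then at least $c_2\delta\epsilon I/(2\Lambda)$. By (13),
$$\|u_2(1)\|_{B^{-1,0}}\gtrsim\delta\,\Gamma^{1/2}\longrightarrow\infty.$$
The rescaled solution $\Lambda^{-1}u(\Lambda^{-2}t,\Lambda^{-1}x)$ has the same critical norms, and its initial spectrum lies in $\{|\xi|\le4\}$. This proves (b), with $t_N=\Lambda^2$. ∎

### 6.3 The constants must depend on $\rho_0$

Let $p<4$. Rescale the data of (b) by a large dyadic $\lambda_N$, and take $\rho_0=1/\lambda_N$. The critical analytic norms equal those of the original data at radius one. The $B^{-2+\theta,\theta}$ norms are finite and acquire the factor $\lambda_N^{-1}$. So $H+V\to0$ if $\lambda_N$ grows fast enough.

A solution obeying the bounds of Theorem 2 or of [FL] lies in $\mathcal U_\infty$, by Lemma 5 applied to $u(t)$ and $\nabla_h^2u(t)$. By Lemma 6 and uniqueness with exponent $\max(p,2)$, it coincides with the classical solution. Its horizontal $B^{-1,0}$ norm is then unbounded as $N\to\infty$. Hence these bounds cannot hold with constants independent of $\rho_0$.
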